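\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\title{On tensor products of induced modules and Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a semisimple, simply connected algebraic group in characteristic $p$, we show that good filtration dimension is the maximum of a family of invariants which are additive on tensor products. For $SL_2$ and $SL_3$, and for every $p$, we deduce a closed formula for the good filtration dimension of a tensor product of any number of induced modules and Weyl modules, and we decide when such a product is tilting. In particular we classify the tilting modules $\nabla(\lambda)\otimes\Delta(\mu)$ for $SL_3$.
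\end{abstract}

\section{Introduction}

The subject of this article is the question of when a tensor product of induced modules and Weyl modules is tilting. For $SL_2$, Martin answered it for $\nabla(r)\otimes\Delta(s)$ in \cite{Martin} and for $\nabla(r)\otimes\nabla(s)$ in \cite{MartinII}, and Donkin and Martin \cite{DM} found the indecomposable summands of every $\nabla(r)\otimes\Delta(s)$. We know of no earlier classification in higher rank. A finer problem is to compute the good filtration dimension of the product. For a single Weyl module this was done by Parker, for $SL_2$ and $SL_3$ in \cite{Parker01} and for regular weights in general in \cite{Parker03}.

We solve both problems for $SL_2$ and $SL_3$, with no restriction on the characteristic, the weights or the number of factors (Theorem~\ref{main}). Martin's theorems are cases of two factors for $SL_2$, and the analogue of \cite{Martin} for $SL_3$ is Corollary~\ref{two}. The proof rests on a criterion valid for all semisimple, simply connected groups (Theorem~\ref{max}). For groups other than $SL_2$ and $SL_3$ we do not obtain an explicit classification, but we prove a finiteness theorem in all simply laced types of rank at least two (Corollary~\ref{finite}).

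The proof of Theorem~\ref{max} adapts Berkovich's construction of multiplicative seminorms \cite[\S\S1.2--1.3]{Berkovich} to the minimal tilting complexes studied by Gruber \cite{Gruber}. The resulting criterion resembles the one given by Brauer quotients for complexes of $p$-permutation modules \cite{Miller}.

\subsection{Terminology}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G$ be a semisimple, simply connected group over $k$. We follow \cite{Jantzen}: the Borel subgroup $B$ corresponds to the negative roots, $F$ is the Frobenius morphism, $G_1$ is its kernel and $\St$ is the Steinberg module. Modules are rational and finite dimensional. The letter $q$ always denotes one of $p,p^2,p^3,\dots$.

Weights are written in the basis of fundamental weights. A weight is \emph{positive} if all its coordinates are, and an integer \emph{divides} a weight if it divides every coordinate. It is convenient to shift by $\rho$, so for positive $x$ we put
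\[ \nabla_x=\nabla(x-\rho),\qquad \Delta_x=\Delta(x-\rho),\qquad L_x=L(x-\rho). \]
If $x$ has a zero coordinate we put $\nabla_x=\Delta_x=0$. By \cite[II.3.19]{Jantzen},
\begin{equation}\label{AH}
\nabla_{px}\cong\St\otimes\nabla_x^F,\qquad \Delta_{px}\cong\St\otimes\Delta_x^F .
\end{equation}
Hence $\St\otimes T^F$ is tilting whenever $T$ is. Tilting modules are also preserved by tensor products and by restriction to derived groups of Levi subgroups \cite[II.4.21, II.4.24]{Jantzen}.

The contravariant duality $M\mapsto M^\circ$ commutes with tensor products and Frobenius twists, exchanges $\nabla_x$ and $\Delta_x$, and fixes simple modules and tilting modules. The functor $M\mapsto M^\dagger=(M^\circ)^*$ is the twist by a Chevalley involution of $G$.

Let $\cD$ be the bounded derived category of $G$-modules. For $M\in\cD$ put
\[ g(M)=\sup\{i:\Hom_{\cD}(\Delta_x,M[i])\ne0\text{ for some }x\}. \]
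For a non-zero module this is the \emph{good filtration dimension} of Friedlander and Parshall \cite{FP}. It is zero exactly when $M$ has a good filtration \cite[II.4.16]{Jantzen}. So a non-zero module $M$ is tilting if and only if $g(M)=g(M^\circ)=0$, and $g(\Delta_x)\geq1$ whenever $\Delta_x$ is not simple. Note also that $g(M^\dagger)=g(M)$.

\subsection{Tilting Modules}

Every object of $\cD$ is isomorphic to a bounded complex of tilting modules. This complex may be chosen \emph{minimal}, meaning that no component of a differential is an isomorphism between indecomposable summands; see \cite{Gruber}.

\begin{lemma}\label{top}
Let $C$ be a bounded complex of tilting modules with $C^i=0$ for $i>d$. Then $g(C)\le d$, and the inequality is strict if and only if $C^{d-1}\to C^d$ is a split epimorphism.
\end{lemma}
\begin{proof}
If $Y$ has a Weyl filtration then $\operatorname{Ext}^j_G(Y,C^i)=0$ for $j>0$, so
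\[ \Hom_\cD(Y,C[i])=H^i\Hom_G(Y,C). \]
This gives the inequality and the ``if'' part. If $g(C)<d$ then this group vanishes for $i=d$ and every such $Y$. Taking $Y=C^d$ gives a splitting.
\end{proof}

Thus $g(M)$ is the top degree of a minimal complex for $M$, and $g(M\otimes N)\le g(M)+g(N)$. For modules these facts are in \cite{Gruber} and \cite{FP}. Our starting point is that the inequality is an equality for tensor powers.

\begin{lemma}\label{power}
For all $M\in\cD$ and $n\ge1$ we have $g(M^{\otimes n})=n\,g(M)$.
\end{lemma}
\begin{proof}
We may assume $M\neq0$. We first show that
\begin{equation}\label{star}
g(M\otimes M^\dagger)=2g(M).
\end{equation}
Let $C$ be a minimal complex for $M$, let $d=g(M)$, and let $T$ be an indecomposable summand of $C^d$. Put $Y=C^{d-1}$. The component $f:Y\to T$ of the differential is not a split epimorphism, and neither is $f^\dagger:Y^\dagger\to T^\dagger\cong T^*$. If the last differential of $C\otimes C^\dagger$ were a split epimorphism, then so would be
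\[ (f\otimes1,\ 1\otimes f^\dagger):(Y\otimes T^*)\oplus(T\otimes Y^\dagger)\longrightarrow T\otimes T^*. \]
Taking $G$-fixed points, we could write $\mathrm{id}_T=f\phi+\psi(f^\dagger)^*$ for homomorphisms $\phi:T\to Y$ and $\psi:(Y^\dagger)^*\to T$. Neither term is invertible, and $\operatorname{End}_G(T)$ is local, so this is impossible. Lemma~\ref{top} now gives \eqref{star}.

Put $N=M\otimes M^\dagger$, so that $N^\dagger\cong N$. If $m$ is a power of $2$, repeated use of \eqref{star} gives
\[ 2m\,g(M)=g(N^{\otimes m})=2g(M^{\otimes m}). \]
Choosing such an $m>n$, we get $m\,g(M)\le g(M^{\otimes n})+(m-n)g(M)$. Hence $g(M^{\otimes n})\ge n\,g(M)$, and the reverse inequality is already known.
\end{proof}

A \emph{valuation} for $G$ is a function $v$ from the isomorphism classes of $\cD$ to $\mathbb Z\cup\{-\infty\}$ with the following properties.
\begin{enumerate}
\item[(V1)] $v(M\oplus N)=\max(v(M),v(N))$ and $v(M[1])=v(M)-1$. Also $v(M)\le\max(v(M'),v(M''))$ for each distinguished triangle $M'\to M\to M''\to M'[1]$.
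\item[(V2)] $v(k)=0$, and $v(T)\le0$ for every tilting module $T$.
\item[(V3)] $v(M\otimes N)=v(M)+v(N)$.
\end{enumerate}

\begin{theorem}\label{max}
For every non-zero $M\in\cD$ we have $g(M)=\max_v v(M)$, where $v$ runs over the valuations. Consequently, for non-zero modules $M_1,\dots,M_n$,
\[ g(M_1\otimes\dots\otimes M_n)=\max_v\big(v(M_1)+\dots+v(M_n)\big). \]
\end{theorem}
\begin{proof}
Filtering a minimal complex by its terms shows that $v\le g$ for every valuation.

Call $h$ a \emph{gauge} if it satisfies (V1) and (V2), together with $h(X\otimes Y)\le h(X)+h(Y)$ and $h(X^{\otimes n})=nh(X)$. By Lemma~\ref{power}, $g$ is a gauge. If $h$ is a gauge and $h(Y)$ is finite, put
\[ h_Y(X)=\lim_{n\to\infty}\big(h(X\otimes Y^{\otimes n})-nh(Y)\big). \]
The sequence is non-increasing, so the limit exists in $\mathbb Z\cup\{-\infty\}$ and $h_Y\le h$. Each gauge axiom passes to the limit: for the tensor inequality use the even terms, and for $m$th powers use the terms with $m\mid n$. So $h_Y$ is a gauge. By construction, $h_Y(Y\otimes X)=h(Y)+h_Y(X)$.

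Let $\Sigma$ be the set of gauges $h$ such that $h(M\otimes X)=g(M)+h(X)$ for all $X$. It contains $g_M$, it is stable under $h\mapsto h_Y$, and it contains the pointwise infimum of each of its non-empty chains. By Zorn's lemma it has a minimal element $v$. If $v(Y)$ is finite then $v_Y=v$, so $v(Y\otimes X)=v(Y)+v(X)$. If $v(Y)=-\infty$ then both sides of this equation are $-\infty$. Hence $v$ is a valuation, and $v(M)=g(M)$.
\end{proof}

We record some rules for calculating with a valuation $v$. For an exact sequence $0\to M'\to M\to M''\to0$, (V1) gives $v(M)\le\max(v(M'),v(M''))$ and
\begin{equation}\label{ses}
v(M'')\le\max(v(M),v(M')-1),\qquad v(M')\le\max(v(M),v(M'')+1).
\end{equation}
We say that $v$ \emph{kills} $M$ if $v(M)=-\infty$. If $v$ kills $M$, or if $v(M)<v(M'')$, then \eqref{ses} gives $v(M')=v(M'')+1$.

If $N$ is a summand of $M\otimes T$ with $T$ tilting, then $v(N)\le v(M)$. A module $M$ is a summand of $M\otimes M^*\otimes M$, so $v(M)+v(M^*)\ge0$ unless both $M$ and $M^*$ are killed. In particular $v(T)\in\{0,-\infty\}$ for tilting $T$. A module $M$ of dimension prime to $p$ is never killed, since $k$ is a summand of $M\otimes M^*$.

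Finally, if $v(\St)=0$ then $v^F(M)=v(M^F)$ defines another valuation, because $\St\otimes T^F$ is tilting for tilting $T$.

\section{Main Theorem}

A \emph{profile} is a function $D$ which attaches to each positive weight $x$ a finite, possibly empty, set of integers $D(x)$. We now list the \emph{standard} profiles of $SL_2$ and $SL_3$.

For $SL_2$ there is one for each $q$. We put $\cS_q(a)=\{\lfloor a/q\rfloor\}$ if $q\nmid a$, and $\cS_q(a)=\emptyset$ if $q\mid a$.

For $SL_3$ there are two series. Given $x=(a,b)$, let $t=\lfloor a/q\rfloor$, $u=\lfloor b/q\rfloor$ and $\bar x=x-q(t,u)$. All intervals below are intervals of integers. The first series is
\[
\cS_q(x)=\begin{cases}
[\min(t,u),\,t+u], & q\nmid a,\ q\nmid b,\\
[u,\,t+u-1], & q\mid a,\ q\nmid b,\\
[t,\,t+u-1], & q\nmid a,\ q\mid b,\\
\emptyset, & q\mid a,\ q\mid b.
\end{cases}
\]
The second series occurs \emph{only when $p$ is odd}. Let $\cM_q$ be the set of all numbers $m$ and $q-m$, where $0\le m<q$ and $m$ has at most one non-zero digit in base $p$. We call a point $(a,b)$ of the square $[0,q]^2$
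\begin{itemize}
\item \emph{$q$-low} if it is on the boundary of the square, or $b\le m\le q-a$ for some $m\in\cM_q$;
\item \emph{$q$-high} if it is on the boundary of the square, or $q-a\le m\le b$ for some $m\in\cM_q$.
\end{itemize}
Both notions are symmetric in $a$ and $b$, and they are exchanged by $x\mapsto(q,q)-x$. Define $\cR_q(x)\subseteq\{2(t+u),\,2(t+u)+1\}$ by
\begin{align*}
2(t+u)\in\cR_q(x)&\iff \bar x\text{ is not $q$-high},\\
2(t+u)+1\in\cR_q(x)&\iff \bar x\text{ is not $q$-low}.
\end{align*}

\begin{theorem}\label{main}
Let $G$ be $SL_2$ or $SL_3$, let $x_1,\dots,x_m,y_1,\dots,y_n$ be positive weights, and put
\[ M=\nabla_{x_1}\otimes\dots\otimes\nabla_{x_m}\otimes\Delta_{y_1}\otimes\dots\otimes\Delta_{y_n}. \]
Let $D$ run over those standard profiles for which all the sets $D(x_i)$ and $D(y_j)$ are non-empty. Then
\[ g(M)=\max_D\Big(\sum_j\max D(y_j)-\sum_i\min D(x_i)\Big). \]
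The module $M$ is tilting if and only if, for each such $D$, every one of these sets consists of a single integer and $\sum_iD(x_i)=\sum_jD(y_j)$.
\end{theorem}

For $SL_2$, then, $\bigotimes_i\nabla(r_i)\otimes\bigotimes_j\Delta(s_j)$ is tilting if and only if
\[ \sum_i\Big\lfloor\frac{r_i+1}{q}\Big\rfloor=\sum_j\Big\lfloor\frac{s_j+1}{q}\Big\rfloor \]
for every $q$ which divides none of the numbers $r_i+1$ and $s_j+1$. For $SL_3$ and two factors the answer is as follows.

\begin{corollary}\label{two}
Let $G=SL_3$, let $\lambda$ and $\mu$ be dominant, and put $x=\lambda+\rho$ and $y=\mu+\rho$. Let $q$ be the smallest power of $p$ dividing neither $x$ nor $y$. Then $\nabla(\lambda)\otimes\Delta(\mu)$ is tilting if and only if one of the following holds.
\begin{enumerate}
\item Both $x$ and $y$ lie in $[1,q]^2$. Moreover, if $p$ is odd, they are both $q$-low, or they are both $q$-high, or one of them is both $q$-low and $q$-high.
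\item There is an $n\in[1,p-1]$ such that each of $x$ and $y$ has one coordinate equal to $q$ and the other strictly between $nq$ and $(n+1)q$.
\end{enumerate}
\end{corollary}

When $q=p$, the first condition says that $\lambda$ and $\mu$ are restricted and do not lie in two different open alcoves. For larger $q$ the position of the weights among the $q$-alcoves is no longer enough, although it is enough for $SL_2$. For example, let $p=3$, so that $\cM_9=\{0,1,2,3,6,7,8,9\}$. The point $(3,3)$ is $9$-low and not $9$-high, while $(4,4)$ is neither. So $\nabla(2,2)\otimes\Delta(3,3)$ is not tilting, even though both weights lie in the lowest $9$-alcove.

For $SL_2$ the module $\nabla(r)\otimes\Delta(r)$ is tilting for every $r$. By contrast, Corollary~\ref{two} gives only finitely many pairs for each $q$. This persists in higher rank.

\begin{corollary}\label{finite}
Let $G$ be simple and simply laced, of rank $\ell\ge2$. If $\nabla_x\otimes\Delta_y$ is tilting, with $x,y$ positive, and $q$ divides neither $x$ nor $y$, then all coordinates of $x$ and $y$ are at most $p^{\ell-1}q$.
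\end{corollary}

\subsection{Lemmas}

We say that a valuation $v$ is \emph{bounded by} a profile $D$ if
\[ v(\Delta_x)\le\max D(x)\quad\text{and}\quad v(\nabla_x)\le-\min D(x) \]
for all positive $x$, where both right hand sides are $-\infty$ when $D(x)=\emptyset$. We say that $v$ \emph{realises} $D$ if equality always holds. In view of Theorem~\ref{max}, our task is to realise each standard profile and to bound every valuation. We begin in rank one.

\begin{lemma}\label{sl2}
Let $G=SL_2$. Every valuation either realises some $\cS_q$ or is zero on all $\nabla_a$ and $\Delta_a$ with $a\geq1$. Every $\cS_q$ is realised.
\end{lemma}
\begin{proof}
Let $v$ be a valuation. By \eqref{AH} we have $\nabla_{p^nc}\cong\nabla_{p^n}\otimes\nabla_c^{F^n}$, and the second factor is not killed if $p\nmid c$. So the set of $a\ge1$ for which $\nabla_a$, or equivalently $\Delta_a=\nabla_a^*$, is killed is either empty or the set of multiples of some $q$.

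By an argument of Donkin \cite[Lemma~3.3]{Parker07}, $\nabla_a\otimes\Delta_b$ is tilting when $|a-b|\le1$. So $v(\nabla_a)+v(\Delta_b)=0$ for such $a,b$ if neither module is killed. Hence $v(\Delta_a)=-v(\nabla_a)$ on each interval containing no killed index, and this value is constant on the interval. It is $0$ for $a=1$. If $\nabla_a$ is killed, the exact sequence
\[ 0\to\nabla_{a-1}\to\nabla_2\otimes\nabla_a\to\nabla_{a+1}\to0 \]
gives $v(\nabla_{a+1})=v(\nabla_{a-1})-1$. This proves the first statement.

Given $q$, put $a=q+q/p$. The module $\Delta_{p+1}$ is not simple, so by \eqref{AH} neither is $\Delta_a$. By Theorem~\ref{max} some valuation has $v(\Delta_a)\ge1$. It realises some $\cS_{q'}$ with $q'\le a$ and $q'\nmid a$, and this forces $q'=q$.
\end{proof}

For the rest of this subsection $G=SL_3$, and $E=\nabla(1,0)$ is the natural module. We write $\Res$ for restriction to a root subgroup $SL_2$. If $w$ is a valuation for $SL_2$, then $w\circ\Res$ is one for $G$.

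\begin{lemma}\label{res}
If a valuation $w$ for $SL_2$ realises $\cS_q$, then the valuation $w\circ\Res$ for $SL_3$ realises $\cS_q$.
\end{lemma}
\begin{proof}
The flag variety is the divisor $\sum e_ie_i^*=0$ in $\mathbb P^2\times\mathbb P^2$. So $\nabla_{(a,b)}$ is the part of bidegree $(a-1,b-1)$ of the ring $(SE\otimes SE^*)/(\sum e_ie_i^*)$. The monomials not divisible by $e_3e_3^*$ give a basis of this ring, and their span in $SE\otimes SE^*$ is stable under $SL_2$. Hence
\[ \Res\nabla_{(a,b)}\cong\bigoplus\nabla_i\otimes\nabla_j, \]
summed over $(i,j)\in[1,a]\times[1,b]$ with $i=a$ or $j=b$. By contravariant duality the same holds for Weyl modules. As $(i,j)$ runs over those pairs with $q\nmid i$ and $q\nmid j$, the numbers $\lfloor i/q\rfloor+\lfloor j/q\rfloor$ run over $\cS_q(a,b)$.
\end{proof}

The lines on which $a$, $b$ or $a+b$ is a multiple of $p$ divide the plane into vertices, open edges and alcoves. Weights in alcoves are \emph{regular}; there are none if $p=2$. We name the edges as follows:
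\begin{align*}
\mathrm I(t,u):&\quad a=tp,\quad up<b<(u+1)p,\\
\mathrm{II}(t,u):&\quad tp<a<(t+1)p,\quad b=up,\\
\mathrm{III}(t,u):&\quad tp<a<(t+1)p,\quad a+b=(t+u+1)p.
\end{align*}

We recall two facts on translation functors \cite[II.7.6, II.7.11, II.7.19]{Jantzen}. These functors are summands of tensor products with tilting modules, so they do not increase any valuation. First, if $y$ is in the closure of the facet of $x$, then $\nabla_y$ and $\Delta_y$ are translates of $\nabla_x$ and $\Delta_x$. In particular $v(\nabla_x)$ and $v(\Delta_x)$ depend only on the facet of $x$. Second, let $x<x'$ be positive regular weights which are mirror images in a common wall of their alcoves, and let $\Theta$ be the corresponding wall-crossing functor. Then there are exact sequences
\begin{equation}\label{wall}
0\to\nabla_x\to\Theta\nabla_{x'}\to\nabla_{x'}\to0,\qquad 0\to\Delta_{x'}\to\Theta\Delta_x\to\Delta_x\to0 .
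\end{equation}

Let $P\supset B$ be the minimal parabolic subgroup for the first simple root. Let $V$ be the simple $P$-module with weights $(1,0)$ and $(-1,1)$. For $a\ge1$ and $b\ge0$ put
\[ H_{a,b}=\Ind_B^Pk_{(a-1,b-1)},\qquad Z_{a,b}=\Ind_P^G(V\otimes H_{a,b}). \]
We have $\Ind_P^GH_{a,b}=\nabla_{(a,b)}$, and the higher derived functors vanish \cite[II.4.5, II.5.4]{Jantzen}. As a $P$-module, $E$ has submodule $k_{(0,-1)}$ with quotient $V$, and $E^*$ has submodule $V\otimes k_{(0,-1)}$ with quotient $k_{(0,1)}$. We therefore have exact sequences
\begin{gather}
0\to\nabla_{(a-1,b+1)}\to Z_{a,b}\to\nabla_{(a+1,b)}\to0,\label{Z}\\
0\to\nabla_{(a,b-1)}\to E\otimes\nabla_{(a,b)}\to Z_{a,b}\to0,\label{E}\\
0\to Z_{a,b-1}\to E^*\otimes\nabla_{(a,b)}\to\nabla_{(a,b+1)}\to0,\label{Estar}
\end{gather}
where $b\ge1$ in the last two. If $p\nmid a$ then \eqref{Z} splits, because the multiplication $V\otimes S^{a-1}V\to S^aV$ does. If $p\mid a$ and $p\nmid b$ then \eqref{E} and \eqref{Estar} split by the linkage principle.

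For $x$ on one of the edges $\mathrm I(1,0)$, $\mathrm{II}(0,1)$, $\mathrm{III}(0,0)$, the module $\nabla_x$ is simple by linkage, and so is tilting. Put $U=S^{p-1}E=\nabla_{(p,1)}$. Then $U^*=\nabla_{(1,p)}$, the module $U$ is a summand of $E\otimes\nabla_{(p-1,1)}$, and $\nabla_{(p-1,1)}=Z_{p,0}$ is a summand of $E^*\otimes U$. So a valuation kills all or none of these simple modules. If it kills them, it also kills their translate $\St$. Thus there are three kinds of valuation: those which kill $U$, those which kill $\St$ but not $U$, and those which kill neither.

The first kind behaves like reduction modulo negligible tilting modules; compare \cite{Parker03} and \cite{GruberLink}.

\begin{lemma}\label{first}
If $v$ kills $U$, then $p$ is odd and $v$ realises $\cR_p$.
\end{lemma}
\begin{proof}
If $p=2$ then $U=E$ has odd dimension and is not killed. So $p$ is odd. By Steinberg's tensor product theorem, $v$ kills $L_x$ for every non-regular $x$. By linkage it kills $\nabla_x$ and $\Delta_x$ for such $x$, and hence the middle terms in \eqref{wall}. So for regular $x$ the number $v(\Delta_x)=-v(\nabla_x)$ counts the lines separating $x$ from the lowest alcove. It is therefore $\lfloor a/p\rfloor+\lfloor b/p\rfloor+\lfloor(a+b)/p\rfloor$. Since $\cM_p=[0,p]$, these are the values prescribed by $\cR_p$.
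\end{proof}

For the other two kinds it will be enough to study edges.

\begin{lemma}\label{edges}
Suppose that $v(U)=0$, and let $x$ be positive and regular. Then $v(\nabla_x)=\max_yv(\nabla_y)$ and $v(\Delta_x)=\max_yv(\Delta_y)$, where $y$ runs over the weights on the three edges of the alcove of $x$.
\end{lemma}
\begin{proof}
We first bound the growth of $v$. Write $|(a,b)|=a+b$. The part of degree $2p-1$ of $SE/(e_1^p,e_2^p,e_3^p)$ is dual to the part of degree $p-2$. So there is an exact sequence
\[ 0\to U\otimes E^F\to S^{2p-1}E\to(S^{p-2}E)^*\to0 . \]
The last two terms have good filtrations, so $v(E^F)\le1$ by \eqref{ses}. In the same way $v((E^*)^F)\le1$. For $\nu=(r,s)$, the module $E^{\otimes r}\otimes(E^*)^{\otimes s}$ has $L(\nu)$ once as a composition factor, and its other factors $L(\nu')$ have $|\nu'|<|\nu|$. Induction and \eqref{ses} give $v(L(\nu)^F)\le|\nu|$. By Steinberg's tensor product theorem there is therefore a constant $c$ such that
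\begin{equation}\label{growth}
v(\Delta_z)\le |z|/p+c\quad\text{for all positive }z.
\end{equation}

Let $\Theta_0,\Theta_1,\Theta_2$ be the wall-crossing functors on the linkage class of $x$. Call a module $M$ in this class \emph{exceptional} if $v(\Theta_iM)<v(M)$ for all $i$. For $y$ on the $i$th edge we have $v(\Theta_i\nabla_x)\le v(\nabla_y)\le v(\nabla_x)$, and likewise for $\Delta$. So it suffices to show that neither $\nabla_x$ nor $\Delta_x$ is exceptional.

Suppose that $M$ is exceptional and that $0\to M'\to\Theta_iM\to M\to0$ is exact. Then $v(M')=v(M)+1$. Applying $\Theta_j$ gives
\[ v(\Theta_jM')\le\max\big(v(\Theta_j\Theta_iM),\,v(\Theta_jM)+1\big)\le v(M), \]
so $M'$ is exceptional too.

If $\nabla_x$ is exceptional, we descend by \eqref{wall} to an exceptional $\nabla_z$ with $z$ in the lowest alcove. Let $\Theta$ correspond to the wall $\mathrm{III}(0,0)$. The translate of $\Theta\nabla_z$ to this wall is a sum of two simple tilting modules which are not killed. So $v(\Theta\nabla_z)\ge0\ge v(\nabla_z)$, a contradiction.

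If $\Delta_x$ is exceptional, we ascend by \eqref{wall} across $4n$ lines to a weight $z$ in the alcove of $x+np\rho$. Then $v(\Delta_z)=v(\Delta_x)+4n$ with $v(\Delta_x)$ finite, while $|z|\le|x|+(2n+1)p$. For large $n$ this contradicts \eqref{growth}.
\end{proof}

\begin{lemma}\label{second}
If $v$ kills $\St$ but not $U$, then $v$ is bounded by $\cS_p$.
\end{lemma}
\begin{proof}
By \eqref{AH}, $v$ kills $\nabla_x$ and $\Delta_x$ at every vertex. For an edge $e$ write $n(e)=v(\nabla_x)$ and $d(e)=v(\Delta_x)$, where $x\in e$. Always $n(e)\le0$. The valuation $M\mapsto v(M^\dagger)$ satisfies the same hypotheses as $v$, so each estimate below remains true when the two coordinates are exchanged.

Let $(a,b)=p(t,u+1)$ with $t\ge1$ and $u\ge0$. The middle term of \eqref{Estar} is killed, and $Z_{a,b-1}$ is a summand of $E\otimes\nabla_{(a,b-1)}$. Hence
\[ v(\nabla_{(a,b+1)})=v(Z_{a,b-1})-1\le v(\nabla_{(a,b-1)})-1. \]
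The contravariant dual sequences give $v(\Delta_{(a,b+1)})\le v(\Delta_{(a,b-1)})+1$. By induction on $u$,
\begin{equation}\label{shift}
n(\mathrm I(t,u))\le-u,\qquad d(\mathrm I(t,u))\le d(\mathrm I(t,0))+u .
\end{equation}

By \eqref{Z} and \eqref{Estar}, the killed module $E^*\otimes\nabla_{(a,b)}$ has a good filtration with three sections. From the bottom, they belong to $\mathrm{II}(t-1,u+1)$, $\mathrm{III}(t,u)$ and $\mathrm I(t,u+1)$. Applying \eqref{ses} twice to this module, and twice to its contravariant dual, we get
\begin{equation}\label{three}
\begin{aligned}
n(\mathrm{III}(t,u))&\le\max\big(n(\mathrm{II}(t-1,u+1))-1,\ n(\mathrm I(t,u+1))+1\big),\\
d(\mathrm{III}(t,u))&\le\max\big(d(\mathrm{II}(t-1,u+1))+1,\ d(\mathrm I(t,u+1))-1\big).
\end{aligned}
\end{equation}

We know that $d$ is zero on $\mathrm I(1,0)$, $\mathrm{II}(0,1)$ and $\mathrm{III}(0,0)$. For $r=(t+1)p-1$ the module $S^rE$ is a summand of $E\otimes S^{r-1}E$. Taking contravariant duals, and then using \eqref{three} and \eqref{shift}, we find
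\[ d(\mathrm I(t+1,0))\le d(\mathrm{III}(t,0))\le\max\big(t,\,d(\mathrm I(t,0))\big). \]
So $d(\mathrm I(t,0))\le t-1$ by induction. Now \eqref{shift}, \eqref{three} and symmetry give the following upper bounds on all edges:
\[
\begin{array}{c|ccc}
 &\mathrm I(t,u)&\mathrm{II}(t,u)&\mathrm{III}(t,u)\\ \hline
n&-u&-t&-\min(t,u)\\
d&t+u-1&t+u-1&t+u
\end{array}
\]
These are the bounds required by $\cS_p$. The other edges of the two alcoves adjacent to $\mathrm{III}(t,u)$ are $\mathrm I(t,u)$, $\mathrm{II}(t,u)$, $\mathrm I(t+1,u)$ and $\mathrm{II}(t,u+1)$. So the bounds for regular weights follow from Lemma~\ref{edges}.
\end{proof}

A valuation of the third kind is handled by passing to $v^F$. For $x$ with non-negative coordinates define a set $\cN(x)$ as follows.
\begin{itemize}
\item If $x=py$, then $\cN(x)=\{y\}$.
\item If $x\in\mathrm I(t,u)$, it consists of $(t,u)$ and $(t,u+1)$, together with $(t-1,u+1)$ and $(t+1,u)$ when $p\nmid t$.
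\item If $x\in\mathrm{II}(t,u)$, it consists of $(t,u)$ and $(t+1,u)$, together with $(t+1,u-1)$ and $(t,u+1)$ when $p\nmid u$.
\item If $x\in\mathrm{III}(t,u)$, it is $\{t,t+1\}\times\{u,u+1\}$.
\item If $x$ is regular, it is the union of the sets attached to the three edges of its alcove.
\end{itemize}
The next lemma is a rank two counterpart of the recursion in \cite{Martin}. The filtrations in its proof go back to Jantzen \cite{Jantzen80} and are described in detail in \cite{Parker01}. We derive the form that we need.

\begin{lemma}\label{frob}
If $v(\St)=0$, then for all positive $x$,
\[ v(\nabla_x)=\max_{y\in\cN(x)}v^F(\nabla_y),\qquad v(\Delta_x)=\max_{y\in\cN(x)}v^F(\Delta_y). \]
\end{lemma}
\begin{proof}
Vertices are covered by \eqref{AH}, and Lemma~\ref{edges} reduces regular weights to edges. By symmetry we need only treat $\mathrm I(t,u)$ and $\mathrm{III}(t,u)$. Let $\alpha,\beta\ge1$ with $\alpha+\beta=p$. Put $A(z)=\sum_{w}\det(w)e^{wz}$, summed over the Weyl group. Expanding both sides gives the identities
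\begin{align*}
e^{(p,\beta)-p\rho}A(p\rho)&=A(p,\beta)+(e^{(p,-p)}+e^{(-p,0)})A(\beta,\alpha)+e^{(0,-p)}A(\alpha,p),\\
e^{(\alpha,\beta)-p\rho}A(p\rho)&=(1+e^{(-p,-p)})A(\alpha,\beta)+e^{(-p,0)}A(\beta,p)+e^{(0,-p)}A(p,\alpha).
\end{align*}
After division by $A(\rho)$, the left hand sides are the characters of
\[ Y=\Ind_B^{G_1P}k_{(p,\beta)-\rho}\quad\text{and}\quad Y'=\Ind_B^{G_1B}k_{(\alpha,\beta)-\rho}, \]
and each $A(z)$ on the right becomes the character of the simple tilting module $L_z$. So the $G_1P$-composition factors of $Y$ are
\[ L_{(p,\beta)},\qquad L_{(\beta,\alpha)}\otimes(V\otimes k_{(0,-1)})^F,\qquad L_{(\alpha,p)}\otimes k_{(0,-1)}^F. \]
The four $G_1B$-composition factors of $Y'$ are read off in the same way, and the socle of $Y'$ is $L_{(\alpha,\beta)}$ \cite[II.9.6]{Jantzen}.

If $x=(tp,up+\beta)$, then $\nabla_x=\Ind_{G_1P}^G(Y\otimes H_{t,u+1}^F)$, by transitivity of induction and \eqref{AH} for the Levi factor of $P$. For a $G$-module $L$ and a $P$-module $N$ we have
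\[ R^i\Ind_{G_1P}^G(L\otimes N^F)\cong L\otimes(R^i\Ind_P^GN)^F \]
by \cite[I.4.8, I.6.11]{Jantzen}. This vanishes for $i>0$ on each of our three sections. So $\nabla_x$ has a filtration with sections
\begin{equation}\label{fI}
L_{(p,\beta)}\otimes\nabla_{(t,u+1)}^F,\qquad L_{(\beta,\alpha)}\otimes Z_{t,u}^F,\qquad L_{(\alpha,p)}\otimes\nabla_{(t,u)}^F .
\end{equation}
If $x=(tp+\alpha,up+\beta)$, then $\nabla_x=\Ind_{G_1B}^G(Y'\otimes k_{(t,u)}^F)$. In the same way it has a filtration with sections
\begin{equation}\label{fIII}
\begin{gathered}
L_{(\alpha,\beta)}\otimes\nabla^F_{(t+1,u+1)},\qquad L_{(\beta,p)}\otimes\nabla^F_{(t,u+1)},\\
L_{(p,\alpha)}\otimes\nabla^F_{(t+1,u)},\qquad L_{(\alpha,\beta)}\otimes\nabla^F_{(t,u)},
\end{gathered}
\end{equation}
of which the first is a submodule.

We claim that in both cases $v(\nabla_x)$ is the maximum of $v^F(N)$ over the sections $L\otimes N^F$. It is at most this, because each $L$ is tilting. For the converse fix one such $L=L(\sigma)$. For $SL_3$ and every $p$, the tilting module $T=T(2(p-1)\rho+w_0\sigma)$ is the projective cover of $L$ over $G_1$ \cite{BNPS}. Define an exact functor $\Gamma$ by $\Gamma(M)^F=\Hom_{G_1}(T,M)$. The module $T$ is a summand of $\St\otimes T'$, where $T'=T((p-1)\rho+w_0\sigma)$. Hence $\St\otimes\Gamma(M)^F$ is a summand of
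\[ \St\otimes\Hom_{G_1}(\St,(T')^*\otimes M), \]
which is itself a summand of $(T')^*\otimes M$ \cite[II.10.5]{Jantzen}. Therefore $v^F(\Gamma(M))\le v(M)$.

If $L$ occurs in just one section $L\otimes N^F$, then $\Gamma(\nabla_x)=N$. The only other case is $L=L_{(\alpha,\beta)}$ in \eqref{fIII}, where we get an exact sequence
\[ 0\to\nabla_{(t+1,u+1)}\to\Gamma(\nabla_x)\to\nabla_{(t,u)}\to0 . \]
This splits, since $\operatorname{Ext}^1_G(\nabla_y,\nabla_z)=0$ unless $y>z$. The claim follows.

It remains to account for $Z_{t,u}$ in \eqref{fI}. If $p\nmid t$, it is $\nabla_{(t-1,u+1)}\oplus\nabla_{(t+1,u)}$. If $p\mid t$, it is a summand of $E\otimes\nabla_{(t,u)}$ or of $E^*\otimes\nabla_{(t,u+1)}$, because one of $u$ and $u+1$ is prime to $p$. In that case it does not affect the maximum. This proves the formula for $\nabla_x$. The same argument, applied to the contravariant duals of the filtrations, proves the formula for $\Delta_x$.
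\end{proof}

We now solve this recursion. For $x=(a,b)$ put $z=(z_1,z_2)=(\lceil a/p\rceil,\lceil b/p\rceil)$. The definition of $\cN$ shows the following.
\begin{itemize}
\item[$(*)$] The point $z$ lies in $\cN(x)$. Every point of $\cN(x)$ is at most $z$ in both coordinates, or is $z+(1,-1)$ with $p\nmid z_1$, or is $z+(-1,1)$ with $p\nmid z_2$.
\end{itemize}
In particular $\cN$ maps $[0,pq]^2$ into $[0,q]^2$. It also maps the boundary of the first square into the boundary of the second. If $x\in[0,p]^2$, then $\cN(x)$ contains no positive weight other than $\rho$.

\begin{lemma}\label{lift}
Suppose that $v(\St)=0$.
\begin{enumerate}
\item If $v^F$ is bounded by $\cS_q$, then $v$ is bounded by $\cS_{pq}$.
\item If $p$ is odd and $v^F$ realises $\cR_q$, then $v$ realises $\cR_{pq}$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $w$ be a valuation for $SL_2$ realising $\cS_{pq}$. Then $w^F$ is defined, and it realises $\cS_q$ by \eqref{AH}. By Lemma~\ref{res}, $v_0=w\circ\Res$ realises $\cS_{pq}$, so that $v_0(\St)=0$, and $v_0^F=w^F\circ\Res$ realises $\cS_q$. Thus $v^F\le v_0^F$ on all induced modules and Weyl modules. Lemma~\ref{frob} gives $v\le v_0$ on these modules.

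2. By Lemma~\ref{frob} we must show that $\cR_{pq}(x)=\bigcup_{y\in\cN(x)}\cR_q(y)$. Translating $x$ by $pq(t,u)$ translates $\cN(x)$ by $q(t,u)$, so we may assume that $x\in[0,pq]^2$. On this square $\cN((pq,pq)-x)=(q,q)-\cN(x)$, so the statement about high points follows from the one about low points. It therefore suffices to prove that
\[ x\text{ is $pq$-low}\iff\text{every point of $\cN(x)$ is $q$-low}. \]
This is clear on the boundary, so let $x$ be an interior point. We use the equality
\[ \cM_{pq}=p\cM_q\cup[1,p-1]\cup[pq-p+1,pq-1]. \]

Suppose first that $b\le pm\le pq-a$ with $m\in\cM_q$. Then $z_2\le m\le q-z_1$, so all points which are at most $z$ are $q$-low. Consider $z+(1,-1)$ when $p\nmid z_1$. If $m<q-z_1$, then $m$ shows that this point is $q$-low. If $m=q-z_1$, then $p\nmid m$, so $m-1\in\cM_q$, and $m-1$ shows the same. The point $z+(-1,1)$ is symmetric. By $(*)$, all of $\cN(x)$ is $q$-low.

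If $x$ is $pq$-low but there is no such $m$, then by symmetry we may assume that $b\le pq-a<p$. So $x$ lies on $\mathrm{III}(q-1,0)$ or in the alcove below it. Every point of $\cN(x)$ then has second coordinate at most $1$, and so is $q$-low.

Conversely, suppose that $x$ is not $pq$-low. If $z$ is an interior point of $[0,q]^2$ then it is not $q$-low, because $z_2\le m\le q-z_1$ would give $b\le pm\le pq-a$. Otherwise we may assume that $z_1=q$, so that $0<pq-a<p$. Then $b>pq-a$, since $x$ is not $pq$-low. Put $u=\lfloor b/p\rfloor\le q-1$. If $u\ge2$ then $(q-1,u)\in\cN(x)$, and if $u=1$ then $(q-1,2)\in\cN(x)$. If $u=0$ then $x$ lies in an alcove with edge $\mathrm{II}(q-1,1)$, and again $(q-1,2)\in\cN(x)$. As $q\ge3$, each of these points is interior, and none is $q$-low.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\gamma$ be the right hand side of the formula for $g(M)$. For large $q$ the profile $\cS_q$ takes the value $\{0\}$ on all the $x_i$ and $y_j$, so $\gamma\ge0$. For $SL_2$ the formula is now immediate from Theorem~\ref{max} and Lemma~\ref{sl2}. For $SL_3$ we argue in two steps.

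\medskip\noindent
1.) We show that $v(M)\le\gamma$ for every valuation $v$. Form the sequence $v,v^F,v^{F^2},\dots$ for as long as its terms do not kill $\St$.

Suppose that some $v^{F^e}$ kills $\St$. By Lemmas~\ref{first} and~\ref{second}, it realises $\cR_p$ (with $p$ odd) or is bounded by $\cS_p$. By Lemma~\ref{lift}, $v$ is bounded by a standard profile, and so $v(M)\le\gamma$.

Suppose instead that the sequence is infinite. For a given $x$ and large $e$, the $e$-fold iterate $\cN^e(x)$ contains no positive weight other than $\rho$. Since $\nabla_\rho=\Delta_\rho=k$, Lemma~\ref{frob} gives $v(\nabla_x)\le0$ and $v(\Delta_x)\le0$. So $v(M)\le0\le\gamma$.

By Theorem~\ref{max} we conclude that $g(M)\le\gamma$.

\medskip\noindent
2.) We show that every standard profile is realised, which gives $g(M)\ge\gamma$. For $\cS_q$ this follows from Lemmas~\ref{sl2} and~\ref{res}.

Let $p$ be odd, let $q=p^{e+1}$ and let $x=(p-1,2)$. This weight lies in the second alcove, so $\Delta_x$ is not simple, and by \eqref{AH} neither is $\Delta_{p^ex}$. Theorem~\ref{max} gives a valuation with $v(\Delta_{p^ex})\ge1$. By \eqref{AH}, the valuation $v'=v^{F^e}$ is defined and $v'(\Delta_x)\ge1$. Since $x\in[1,p-1]^2$, Lemmas~\ref{second} and~\ref{frob} show that every valuation which does not kill $U$ is at most $0$ on $\Delta_x$. So $v'$ kills $U$. By Lemmas~\ref{first} and~\ref{lift}, $v$ realises $\cR_q$.

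\medskip
This proves the formula. Applying it to $M$ and to $M^\circ$, we see that $M$ is tilting if and only if
\[ \sum_j\max D(y_j)\le\sum_i\min D(x_i)\quad\text{and}\quad\sum_i\max D(x_i)\le\sum_j\min D(y_j) \]
for every $D$ in the statement. These two inequalities hold exactly when all the sets are singletons and the two sums agree. \qed

\begin{proof}[Proof of Corollary~\ref{two}]
Powers of $p$ smaller than $q$ impose no condition, since they divide $x$ or $y$. The sets $\cS_q(x)$ and $\cS_q(y)$ are non-empty. We have $\cS_q(x)=\{0\}$ exactly when $x\in[1,q]^2$. For $n\ge1$ we have $\cS_q(x)=\{n\}$ exactly when one coordinate of $x$ is $q$ and the other lies strictly between $nq$ and $(n+1)q$. So the condition from $\cS_q$ leaves two cases.

Suppose that $x,y\in[1,q]^2$. For odd $p$, the condition from $\cR_q$ is the second sentence of part 1. For $q'\ge pq$ the profile $\cS_{q'}$ takes the value $\{0\}$ on both weights. Both are $q'$-low (take $m=q$), so $\cR_{q'}$ takes values contained in $\{0\}$. There is no further condition.

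Suppose that $\cS_q(x)=\cS_q(y)=\{n\}$ with $n\ge1$. Then $\cS_{pq}(x)=\cS_{pq}(y)=[0,\lfloor n/p\rfloor]$, so we need $n\le p-1$. Assume this. Both weights are $pq$-low if $n\le p-2$, and both are $pq$-high if $n=p-1$, so the condition from $\cR_{pq}$ holds. Both weights lie in $[1,pq]^2$, so larger powers impose no condition, as in the first case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{finite}]
Write $x=(a_1,\dots,a_\ell)$. Let $q'\ge q$ be a power of $p$, and let $w$ be a valuation for $SL_2$ realising $\cS_{q'}$. Let $v$ be the valuation for $G$ obtained by composing $w$ with restriction to a root subgroup $SL_2$. These subgroups are all conjugate, so the choice does not matter.

Let $i,j$ be adjacent nodes of the Dynkin diagram. The restriction of $\nabla_x$ to the corresponding subgroup $SL_3$ has $\nabla_{(a_i,a_j)}$ as a summand, and likewise for $\Delta_x$ \cite[II.5.21]{Jantzen}. If $S=\cS_{q'}(a_i,a_j)$ is non-empty, Lemma~\ref{res} gives
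\[ v(\Delta_x)+v(\nabla_x)\ge\max S-\min S\ge0 . \]
Such a pair $i,j$ exists because $q'\nmid x$. In the same way $v(\Delta_y)+v(\nabla_y)\ge0$. On the other hand, these four values have sum at most $0$, since $\nabla_x\otimes\Delta_y$ and $\Delta_x\otimes\nabla_y$ are tilting. So every non-empty $\cS_{q'}(a_i,a_j)$ is a singleton. In particular, for adjacent $i,j$ and all $q'\ge q$,
\[ q'\nmid a_i\ \Longrightarrow\ a_j\le q' . \]
Choose $i$ with $q\nmid a_i$. Applying this with $q'=q,pq,p^2q,\dots$ shows that $a_j\le p^{d-1}q$ when $j$ is at distance $d\ge1$ from $i$. Applying it to a neighbour of $i$ with $q'=pq$ gives $a_i\le pq$. The same argument applies to $y$.
\end{proof}

\end{document}
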